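\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\Sn}{{\mathcal S}_n}
\newcommand{\St}{{\mathcal S}_3}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\sor}{\mathrm{sor}}

\begin{document}

\begin{center}
{\bf \Large Cycles, Left-to-Right Maxima and Faces:\\[4pt]
a Local Triality for Permutations and Hypermaps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
Cori proved that the numbers of cycles and of left-to-right maxima of a
permutation have a symmetric joint distribution, and Foata and Han replaced
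these two numbers by two sets. We show that this symmetry of order $2$ is part
of an action of the group $\St^{\,n}$. A new bijection between indecomposable
permutations and rooted hypermaps sends the two sets to the hyper-edges and the
vertices, and the faces provide a third set. The number of permutations with
three prescribed sets depends only on how many of the sets contain each integer,
even when the genus is fixed. This extends to a class of signed permutations
which encodes the hypermaps on all closed surfaces. No fourth set can be added.
We also give the joint distribution of the first two sets explicitly.
\end{abstract}

\section*{Introduction}

A transitive pair of permutations describes a hypermap on an orientable
surface. Such an object has three kinds of cells (vertices, hyper-edges and
faces), and the three kinds play the same role. Rooted hypermaps with $n-1$ darts
are as numerous as the indecomposable permutations of $\Sn$. Bijections were given
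in the language of free groups by A. Dress and R. Franz \cite{dressFranz} and
by T. Sillke \cite{sillke}, and later by P. Ossona de Mendez and P. Rosenstiehl
\cite{omr}. R. Cori \cite{cori} combined the last one with the exchange of
vertices and hyper-edges. He deduced that $\Sn$ contains as many
permutations with $p$ cycles and $q$ left-to-right maxima as with $q$ cycles and
$p$ left-to-right maxima.

This theorem has been refined several times. D. Foata and G.-N. Han
\cite{foataHan} proved it for two sets, which in our conventions are the set
$\Cyc$ of the largest elements of the cycles and the set $\Rec$ of the values of
the left-to-right maxima. W. Chen, G. Gong and J. Guo \cite{chen} related their
bijection to the sorting index of T. K. Petersen \cite{petersen}. This line was
continued by S. Poznanovi\'c \cite{poznanovic} and by S.-P. Eu, Y.-H. Lo and
T.-L. Wong \cite{elw}. In another direction, A. Sokal and J. Zeng
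\cite{sokalZeng} added the number of excedances. J. Mao and J. Zeng
\cite{maoZeng} then showed that the two sets can be exchanged while the positions
and values of the excedances of the inverse permutation stay fixed. Each of these
symmetries exchanges two parameters as wholes, and none of them involves the
faces or the genus.

\bigskip

In this paper we strengthen the symmetry in three ways. First, it is {\em local}: a
single integer can be moved from one set to the other, leaving all other elements
in place. Secondly, it is a {\em triality}: we construct a bijection with rooted
hypermaps under which $\Cyc$ and $\Rec$ record the hyper-edges and the vertices,
and a third set $\Fac$ records the faces. Our main result (Theorem
\ref{thMain}) implies that
\begin{quote}
{\em the number of permutations with $(\Cyc,\Rec,\Fac)=(A,B,C)$ depends only on
the multiset union of $A$, $B$ and $C$.}
\end{quote}
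Thirdly, it holds {\em on every closed surface}, orientable or not, the
nonorientable hypermaps being encoded by signed permutations. The result is best
possible in the sense that, for $n\ge3$, four set-valued parameters on $\Sn$ cannot
be pairwise distributed as $(\Cyc,\Rec)$.

Several of our tools are borrowed. The code of Section 1 is the $B$-code of
\cite{foataHan}. Our encoding of permutations by Motzkin paths is a variant of
that of P. Biane \cite{biane}, and the idea of proving such symmetries by changing
its labels is in \cite{maoZeng}. The use of commuting local operations goes back
to D. Foata and V. Strehl \cite{foataStrehl}. Our exploration of a hypermap is a
decomposition in the manner of Tutte. The closest one we know is that of G. Chapuy and
M. Do{\l}\k{e}ga \cite{chapuyDolega}, in whose equations the variables
counting the cells enter through commuting operators.

\bigskip

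Section 1 proves the local symmetry of $\Cyc$ and $\Rec$ in a form which keeps the
sorting index, and computes their joint distribution. In Section 2 we introduce
labeled Motzkin paths and let $\St$ act on each of their steps. Section 3 shows
that these paths encode both signed permutations and hypermaps, and ends with the
main results. Section 4 discusses other choices of a third set, and the limits of
the symmetry.

\section{Permutations and labeled Dyck paths}

This section deals with the two sets $\Cyc$ and $\Rec$ alone. We write
$[n]=\{1,\ldots,n\}$ and $\pm[n]=\{\pm1,\ldots,\pm n\}$.

\subsection{Left-to-right maxima and cycles}

A permutation $\theta\in\Sn$ is {\em indecomposable} if $\theta([p])\ne[p]$ for
$1\le p<n$. Every permutation is in a unique way a concatenation of indecomposable
ones, called its {\em components}. For $i\in[n]$ we let
\begin{itemize}
\item $r_i$ be the first term $\ge i$ of the sequence $\theta(1),\theta(2),\ldots,\theta(n)$,
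\item $c_i$ be the first term $\ge i$ of the sequence $\theta(i),\theta^2(i),\theta^3(i),\ldots$
\end{itemize}
Then
$$\Cyc(\theta)=\{i : c_i=i\},\qquad \Rec(\theta)=\{i : r_i=i\}.$$
We call $(c_1,\ldots,c_n)$ the {\em code} of $\theta$. Every sequence with
$i\le c_i\le n$ is the code of exactly one permutation. Its cycles are built by
inserting $i=n,n-1,\ldots,1$ in turn, as a fixed point if $c_i=i$ and just before
$c_i$ otherwise. We put $\sor(\theta)=\sum_i(c_i-i)$, and we denote by
$m_i(\theta)$ the number of terms of the code equal to $i$.

\medskip\noindent
{\bf Remark.} Replace $\theta$ by $\theta^{-1}$ and then every integer $i$ by
$n+1-i$. This turns our code into the $B$-code of \cite{foataHan}, and $\sor$ into
the usual sorting index. It turns $\Cyc$ and $\Rec$ into the sets used there,
namely the minima of the cycles and the positions of the left-to-right maxima.

\medskip
The following property of the code is essentially in \cite{foataHan}.

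\begin{Lemma}\label{lemCode}
The first term $\ge i$ of the code of $\theta$ is $r_i$.
\end{Lemma}

\begin{proof}
Let $k$ be the smallest index with $\theta(k)\ge i$. Since $\theta$ cannot map
$[i]$ into $[i-1]$, we have $k\le i$, hence $c_k=\theta(k)=r_i$. If $j<k$, then
$c_j=\theta(l)$ for some $l\le j$, so that $c_j<i$.
\end{proof}

\subsection{Bijection}

Let $m=(m_1,\ldots,m_n)$ be a sequence of nonnegative integers with sum $n$, and put
$p_i=i-m_1-\cdots-m_{i-1}$. We call $m$ a {\em Dyck path} if $m_i\le p_i$ for all
$i$; the $i$-th rise of this path is followed by $m_i$ falls. The multiplicities of a
code form a Dyck path $m(\theta)$, which determines $\sor(\theta)$. Define
$Q_{1,k}(x,y)=(xy)^k$ and, for $p\ge2$,
$$Q_{p,k}(x,y)=\binom{p-2}{k-2}xy+\binom{p-2}{k-1}(x+y)+\binom{p-2}{k}.$$
For a set $A$ we write $x^A=\prod_{i\in A}x_i$.

\begin{Theorem}\label{thDyck}
There are commuting involutions $\varphi_1,\ldots,\varphi_n$ of $\Sn$, preserving
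$m(\theta)$, such that $\varphi_i$ exchanges the properties $i\in\Cyc$ and
$i\in\Rec$ and does not change these sets outside $i$. For every Dyck path $m$,
$$\sum_{m(\theta)=m}x^{\Cyc(\theta)}y^{\Rec(\theta)}
 \ =\ \prod_{i=1}^nQ_{p_i,m_i}(x_i,y_i).$$
\end{Theorem}

\begin{proof}
Let $m(\theta)=m$. The set $P_i=\{j\le i : c_j\ge i\}$ has $p_i$ elements. Read them in
increasing order, and write $1$ if $c_j=i$ and $0$ otherwise. This gives a word $w_i$ of
length $p_i$ with $m_i$ ones. We have $P_1=\{1\}$, and $P_{i+1}$ consists of $i+1$ and
the elements of $P_i$ marked $0$. Hence the words determine the code. Every list of
words with these lengths and numbers of ones comes from a code, because $p_n=m_n$
ensures that each index receives a value.

The largest element of $P_i$ is $i$, so $i\in\Cyc(\theta)$ if and only if $w_i$
ends with $1$. The smallest element of $P_i$ is the position of the first term
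$\ge i$ of the code. By Lemma \ref{lemCode}, $i\in\Rec(\theta)$ if and only if
$w_i$ begins with $1$. It remains to let $\varphi_i$ reverse $w_i$, and to note that
$Q_{p_i,m_i}$ counts the words $w_i$ by their last and first letters.
\end{proof}

For instance $3,4,2,1$ has code $(3,4,4,4)$ and words $0,\,00,\,100,\,111$.
Its image under $\varphi_3$ has code $(4,4,3,4)$ and is $4,1,3,2$.

\subsection{Enumeration}

Let $N(A,B)$ be the number of $\theta\in\Sn$ with $\Cyc(\theta)=A$ and
$\Rec(\theta)=B$. The symmetry of Foata and Han is $N(A,B)=N(B,A)$.

\begin{coro}\label{corLocal}
The number $N(A,B)$ depends only on $A\cup B$ and $A\cap B$. If $A\cap B=\{n\}$ and
$1\notin A\cup B$, it is the product of the $n-i$ over all $i\in\{2,\ldots,n\}$
outside $A\cup B$.
\end{coro}

\begin{proof}
Theorem \ref{thDyck} gives $N(A,B)=N(A\cup B,A\cap B)$. The condition
$\Rec(\theta)=\{n\}$ means $c_1=n$, and each $i>1$ outside $\Cyc(\theta)$ then leaves
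$n-i$ choices for $c_i$.
\end{proof}

The sum over all Dyck paths can be replaced by a sum of $2^{n-1}$ products.

\begin{coro}\label{corFormula}
We have
$$\sum_{\theta\in\Sn}x^{\Cyc(\theta)}y^{\Rec(\theta)}q^{\sor(\theta)}s^{m_n(\theta)}
 \ =\ s\,x_ny_n\sum_{t}\ \prod_{i=1}^{n-1}\frac{R_i}{1+qt_i}.$$
The sum on the right is over the sequences $t=(t_0,\ldots,t_{n-1})$ with $t_{n-1}=s$
and $t_{i-1}\in\{0,\,1+qt_i\}$, and
$$R_i=\begin{cases}(x_i+qt_i)(y_i+qt_i)&\mbox{if } t_{i-1}=1+qt_i,\\
 qt_i(x_i-1)(y_i-1)&\mbox{if } t_{i-1}=0.\end{cases}$$
\end{coro}

\begin{proof}
The total number of zeros in $w_1,\ldots,w_n$ is $\sor(\theta)$. Each word after the
first has one more letter than the preceding word has zeros, and $w_n$ consists of
$m_n$ ones. Let $F_i(H)$ be the total weight of the lists $w_{i+1},\ldots,w_n$ obeying
these rules in which $w_{i+1}$ has length $H+1$. We want $F_0(0)$.

We have $F_{n-1}(H)=sx_ny_n\,s^H$, and $F_{i-1}=T_iF_i$ for a linear operator $T_i$. The
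image under $T_i$ of the function $H\mapsto t^H$ takes the value
$(x_i+qt)(y_i+qt)(1+qt)^{H-1}$ at $H\ge1$, and $x_iy_i+qt$ at $H=0$. With $0^0=1$, this
image is therefore
$$\frac{(x_i+qt)(y_i+qt)}{1+qt}\,(1+qt)^H+\frac{qt(x_i-1)(y_i-1)}{1+qt}\,0^H.$$
Applying this for $i=n-1,\ldots,1$ gives the formula.
\end{proof}

With $x_i=x$ and $y_i=y$ this is the four-variable generating function asked for at
the end of \cite{elw}, where $m_n$ corresponds to the parameter $\mathrm{lmic}_1$.

\subsection{Lengths of the cycles}

List the cycles of $\theta$ by increasing smallest elements, and let $\Len(\theta)$ be
the set of partial sums of their lengths. The insertion algorithm of
\cite[Section 3]{cori} transfers the local symmetry to this set.

\begin{coro}\label{corLen}
The number of $\theta\in\Sn$ with $\Len(\theta)=A$ and $\Rec(\theta)=B$ is $N(A,B)$.
In particular it depends only on $A\cup B$ and $A\cap B$.
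\end{coro}

\begin{proof}
Build $\theta$ by placing $i=1,\ldots,n$ in turn. If $i$ is the smallest element of a
cycle of length $l$, open a circle of $l$ places and put $i$ in one of them.
Otherwise put $i$ in a free place of a circle already opened. Let $M$ be the number of
places opened before $i$ is treated, so that $M-i+1$ of them are free. If $M\ge i$, let
$k$ be the smallest element followed by a free place. Number the free places
$0,\ldots,M-i$ by any fixed rule which gives $0$ to the place following $k$.

Put $d_i=M+l$ if $i$ opens a circle of length $l$, and $d_i=i+j$ if it takes the place
$j$. Whatever the earlier choices, each value in $\{i,\ldots,n\}$ is obtained exactly
once. So $d$ is the code of a permutation $\theta'$, and $\theta\mapsto\theta'$ is a
bijection. Since $M=\max(0,d_1,\ldots,d_{i-1})$, the terms of $d$ which exceed all
earlier ones form $\Len(\theta)$. By Lemma \ref{lemCode} they also form $\Rec(\theta')$.

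Finally, the first position where $\theta$ takes a value $\ge i$ is $k$ if $M\ge i$, and
$i$ if $M=i-1$. In both cases this value is $i$ exactly when $d_i=i$. Hence
$\Rec(\theta)=\Cyc(\theta')$, and the number we want is $N(B,A)=N(A,B)$.
\end{proof}

\section{Labeled Motzkin paths}

We now define the paths which will encode both permutations and hypermaps. Each path
carries a sequence of integer partitions. In Section 3 these will describe the boundary
of the explored part of a hypermap.

\subsection{Definition}

For $h\ge1$ put
\begin{align*}
J_h&=\{1,\ldots,h+1\}\cup\{-j : 2\le j\le h\},\\
L_h&=(J_h\times J_h)\cup\{(h+1,-h-1),\ (h+1,h+2)\}.
\end{align*}

\begin{Definition}
A {\em labeled Motzkin path} of size $n\ge2$ is a sequence of labels $(a_i,b_i)$,
$2\le i\le n$, with the following property. Define the heights by
$$h_2=1,\qquad h_{i+1}=\max(h_i,|a_i|,|b_i|)-1.$$
Then $h_i\ge1$ and $(a_i,b_i)\in L_{h_i}$ for $2\le i\le n$, and $h_{n+1}=0$. The path is
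{\em positive} if all the $a_i$ and $b_i$ are positive.
\end{Definition}

\subsection{Shapes}

A {\em matching} is a fixed point free involution. Two matchings $u,v$ of the same set of
$2h$ integers form alternating cycles, of lengths $2\mu_1\ge2\mu_2\ge\cdots$. The
partition $\mu$ of $h$ is the {\em shape} of $(u,v)$.

The {\em standard pair} of shape $\mu$ acts on $\pm[h]$. For $j\in[h]$, $u$ matches $-j$
with $j$, and $v$ matches $-j$ with the image of $j$ under the permutation
$$(1,\ldots,\mu_1)(\mu_1+1,\ldots,\mu_1+\mu_2)\cdots.$$
Thus $u(-1)=1$. We put $f(\mu)=v(-1)$, which is $1$ if $\mu_1=1$ and $2$ otherwise.

Any pair becomes standard under the following {\em renumbering}. Order the cycles by
decreasing length, breaking ties by decreasing largest element. Write each cycle as
$j,u(j),vu(j),uvu(j),\ldots$, starting from its largest element $j$. Give the numbers
$1,-1,2,-2,\ldots,h,-h$ to the terms of the resulting list.

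Let $w$ be a matching of a set containing $-1$ and $j\ne-1$. We denote by $w/j$ the
matching obtained by deleting $-1$ and $j$ and, if these were not partners, matching their
two former partners. A subscript $a\to b$ means that the element $a$ is renamed $b$; it has
no effect if $a=b$.

Let $(u,v)$ be the standard pair of shape $\mu$, let $(a,b)\in L_h$, and put
$\ell=\max(h,|a|,|b|)$. Extend $u$ and $v$ to $\pm[\ell]$ by $u(j)=v(j)=-j$ for $|j|>h$. Then
\begin{equation}\label{eqStep}
u'=u/a,\qquad v'=(v/b)_{a\to b}
\end{equation}
are two matchings of $\pm[\ell]\setminus\{-1,a\}$. Their shape is a partition of $\ell-1$,
which we denote by $\mu\cdot(a,b)$. The {\em shapes} of a labeled Motzkin path are
$$\mu^{(2)}=(1),\qquad \mu^{(i+1)}=\mu^{(i)}\cdot(a_i,b_i).$$
So $\mu^{(i)}$ is a partition of $h_i$. We write $f_i=f(\mu^{(i)})$.

The triality rests on the following lemma.

\begin{Lemma}\label{lemKey}
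Let $\mu$ be a partition of $h\ge1$ and let $f=f(\mu)$. For every $j\in J_h$,
$$\mu\cdot(j,j)\ =\ \mu\cdot(1,j)\ =\ \mu\cdot(j,f).$$
\end{Lemma}

\begin{proof}
Since $1\le f\le h$, the three labels have the same value of $\ell$. For any matching $w$,
with $k=w(-1)$, we have
\begin{equation}\label{eqRename}
(w/k)_{j\to k}=w/j.
\end{equation}
This is clear if $j=k$. Otherwise both sides are obtained from $w$ by replacing the pairs
$\{-1,k\}$ and $\{j,w(j)\}$ by the single pair $\{k,w(j)\}$.

The label $(j,j)$ gives the matchings $u/j$ and $v/j$. The label $(j,f)$ gives $u/j$ and
$(v/f)_{j\to f}$, which are the same by (\ref{eqRename}). The label $(1,j)$ gives $u/1$ and
$(v/j)_{1\to j}$. Renaming $j$ as $1$ in both does not change the shape, and produces
$(u/1)_{j\to1}=u/j$ and $v/j$.
\end{proof}

\subsection{The action}

Fix $h$ and $f\in[h]$. The {\em type} of a label $(a,b)\in L_h$ is the subset of $\{1,2,3\}$
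which contains $1$ if $a=b$, contains $2$ if $a=1$, and contains $3$ if $b=f$. We split $L_h$
into {\em classes} as follows.
\begin{itemize}
\item For $j\in J_h\setminus\{1,f\}$, the labels $(j,j)$, $(1,j)$, $(j,f)$ form a class. Their
types are $\{1\}$, $\{2\}$, $\{3\}$.
\item If $f\ne1$, the labels $(1,1)$, $(f,f)$, $(1,f)$ form a class. Their types are
$\{1,2\}$, $\{1,3\}$, $\{2,3\}$.
\item Every other label is alone in its class. Its type is empty, except for $(1,1)$ when
$f=1$, which has type $\{1,2,3\}$.
\end{itemize}
Thus $\St$ acts on $L_h$: the permutation $g$ sends a label of type $T$ to the label of type
$g(T)$ in the same class. In a path, the type and the class of the label at $i$ are taken with
$h=h_i$ and $f=f_i$.

\begin{propo}\label{propAction}
Applying $g_i$ to the label at $i$, for all $i$, defines an action of the group of sequences
$(g_2,\ldots,g_n)\in\St^{\,n-1}$ on the labeled Motzkin paths of size $n$. It changes the type
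$T_i$ of the label at $i$ into $g_i(T_i)$. It preserves all the shapes, and it preserves the set
of positive paths.
\end{propo}

\begin{proof}
By Lemma \ref{lemKey}, $\mu\cdot(a,b)$ depends only on $\mu$ and on the class of $(a,b)$; for the
class of the second kind, use the lemma with $j=1$ and with $j=f$. By induction on $i$, the new
sequence of labels has the same shapes as the old one, hence the same $h_i$ and $f_i$. It is
therefore a labeled Motzkin path, whose types and classes are computed with the same data. This
proves that we have an action, with the stated effect on types. Finally, in each class either
all labels or none have a negative entry.
\end{proof}

\section{Signed permutations and hypermaps}

In this section we encode two families of objects by labeled Motzkin paths, and then compose the
two encodings.

\subsection{From signed permutations to labeled Motzkin paths}

A {\em signed permutation} of size $n$ is a permutation $\theta$ of $\pm[n]$ with
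$\theta(-i)=-\theta(i)$. Its components and its sets $\Cyc$ and $\Rec$ are by definition those of
the permutation $i\mapsto|\theta(i)|$ of $[n]$.

\begin{Definition}
A signed permutation is {\em admissible} if none of its cycles contains two opposite numbers, and
every element of $\Rec(\theta)$ occurs with a plus sign among $\theta(1),\ldots,\theta(n)$.
\end{Definition}

The elements of $\Sn$, extended by $\theta(-i)=-\theta(i)$, are admissible.

\begin{propo}\label{propPerm}
For $n\ge2$ there is a bijection between the indecomposable admissible signed permutations and the
labeled Motzkin paths of size $n$, such that
$$\Cyc(\theta)=\{i : a_i=b_i\},\qquad \Rec(\theta)=\{i : a_i=1\}.$$
The path is positive if and only if $\theta\in\Sn$.
\end{propo}

\begin{proof}
Let first $\theta$ be any indecomposable signed permutation, and let $2\le i\le n$. Let $G_i$ be the
directed graph on $\pm[i-1]$ formed by the arcs $k\to\theta(k)$ having both ends in this set. It
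consists of cycles and of directed paths, which we call {\em chains}; a chain may be a single point.
The chains end at points $\pm k_1,\ldots,\pm k_h$ with $0<k_1<\cdots<k_h$. Indecomposability says
exactly that $h\ge1$ for all these $i$. Give the number $\pm j$ to the chain ending at $\pm k_j$, and
define $(a,b)$ as follows.
\begin{itemize}
\item If $|\theta^{-1}(i)|<i$, then $a$ is the number of the chain ending at $\theta^{-1}(i)$.
Otherwise $a=h+1$.
\item If $|\theta(i)|<i$, then $b$ is the number of the chain starting at $\theta(i)$. If
$\theta(i)=\pm i$, then $b=\pm(h+1)$. If $|\theta(i)|>i$, then $b=\max(h,a)+1$.
\end{itemize}
The possible pairs are those with $a,b\in\pm[h]\cup\{h+1\}$, together with $(h+1,-h-1)$ and
$(h+1,h+2)$. Given $G_i$, they correspond one to one to the ways of adding the points $\pm i$ and
their arcs to obtain $G_{i+1}$. In each case $G_{i+1}$ has $\max(h,|a|,|b|)-1$ pairs of chains. The graph
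$G_2$ has one pair of chains, and $G_{n+1}$ is the graph of a signed permutation exactly when it has
none. So the indecomposable signed permutations correspond bijectively to the sequences of such pairs
whose heights start at $1$ and first reach $0$ after the step $n$.

The integer $1$ lies neither in $\Cyc(\theta)$ nor in $\Rec(\theta)$. Let $i\ge2$. The first positive
$k$ with $|\theta(k)|\ge i$ is $k_1$. Hence $i\in\Rec(\theta)$ if and only if $a=\pm1$, and $i$ then
occurs with a plus sign if and only if $a=1$. Similarly $i\in\Cyc(\theta)$ if and only if $b=\pm a$, and
the cycle of $i$ then contains $-i$ if and only if $b=-a$. Thus $\theta$ is admissible if and only if
$a\ne-1$ and $b\ne-a$ at every step.

For an admissible $\theta$, put $(a_i,b_i)=(a,-a)$ if $b=-1$, and $(a_i,b_i)=(a,b)$ otherwise. This maps
the allowed pairs bijectively onto $L_h$. It changes neither the heights nor the conditions $a=b$ and
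$a=1$, so we have the required bijection. A label is positive exactly when the pair $(a,b)$ it comes
from is positive. By induction on $i$, all these pairs are positive if and only if every arc joins two
numbers of the same sign, that is, if and only if $\theta\in\Sn$.
\end{proof}

\subsection{Hypermaps on arbitrary surfaces}

We use the description by flags (see for instance \cite{emn}).

\begin{Definition}
A {\em hypermap} with $d$ darts is a connected graph on $2d$ points, called {\em flags}, without loops
but possibly with parallel edges. Its edges have colors $0,1,2$, and each flag $x$ meets exactly one
edge of each color $k$, whose other end is denoted $\tau_k(x)$. The cycles with colors $1,2$ are the
{\em hyper-edges}, those with colors $0,1$ are the {\em vertices}, and those with colors $0,2$ are the
{\em faces}. A {\em rooted} hypermap has a distinguished flag, and is considered up to isomorphisms
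preserving the colors and the root.
\end{Definition}

These three kinds of cycles are the {\em cells}. Gluing a disc into each cell gives a closed surface.
Its Euler characteristic is the number of cells minus $d$, and it is orientable if and only if the graph
is bipartite. In that case $\sigma=\tau_1\tau_0$ and $\alpha=\tau_1\tau_2$ generate a transitive group on
the $d$ flags in the part containing the root. This identifies the orientable rooted hypermaps with the
rooted hypermaps $(\sigma,\alpha)$ of \cite{cori,omr}, whose faces are the cycles of $\alpha^{-1}\sigma$.

\subsection{From hypermaps to labeled Motzkin paths}

\subsubsection{Algorithm}

Consider a rooted hypermap with $n-1$ darts. We explore it in steps $i=2,\ldots,n$. Before each step we
know a connected subgraph $K$ with the following properties.
\begin{enumerate}
\item $K$ contains the $0$-edge of each of its flags.
\item The components of $K$ for the colors $1,2$ are cycles and $2h$ paths, called {\em strands}. Each
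strand has exactly one flag whose $1$-edge is not in $K$, its {\em $1$-end}, and exactly one whose
$2$-edge is not in $K$, its {\em $2$-end}. They coincide if the strand is a single flag.
\item The maximal paths of $K$ with colors $0,1$ join the $1$-ends in pairs, and so define a matching $u$
of the strands. Those with colors $0,2$ define in the same way a matching $v$. The strands are numbered
by $\pm[h]$ so that $(u,v)$ is a standard pair.
\end{enumerate}
At the start $K$ is the $0$-edge of the root. The root is the strand $-1$, and the other flag is the
strand $1$. To {\em open} a flag outside $K$ is to add it to $K$ together with its $0$-edge. The flag
becomes the strand $j$ and its neighbor the strand $-j$, where $j$ is the smallest unused positive number.

At step $i$, let $x$ be the $1$-end and $y$ the $2$-end of the strand $-1$.
\begin{itemize}
\item Open $\tau_1(x)$ if it is not in $K$. Let $a_i$ be the number of the strand with $1$-end $\tau_1(x)$.
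\item Next, open $\tau_2(y)$ if it is not in $K$. Let $b_i$ be the number of the strand with $2$-end
$\tau_2(y)$.
\item Add to $K$ the $1$-edge of $x$ and the $2$-edge of $y$. Give to each strand of the new graph the
number which its $1$-end had before this addition, and then apply the renumbering of Section 2.2.
\end{itemize}
The {\em date} of a cell is the step at which it becomes entirely contained in $K$.

\begin{propo}\label{propHyp}
The algorithm is a bijection between the rooted hypermaps with $n-1$ darts and the labeled Motzkin paths
of size $n$. Cells of the same kind have distinct dates. The dates of the hyper-edges, of the vertices and
of the faces form respectively the sets
$$\{i : a_i=b_i\},\qquad\{i : a_i=1\},\qquad\{i : b_i=f_i\}.$$
The path is positive if and only if the hypermap is orientable.
\end{propo}

\subsubsection{Proof of Proposition \ref{propHyp}}

\begin{enumerate}
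\item {\em The possible labels.} Write $(a,b)=(a_i,b_i)$. If $\tau_1(x)$ is in $K$, it is the $1$-end of a
strand other than $-1$. Otherwise $a=h+1$. So the possibilities for the $1$-edge of $x$ are indexed by
$a\in J_h$. If $a\ne h+1$, those for the $2$-edge of $y$ are indexed in the same way by $b\in J_h$. If
$a=h+1$, the strands $\pm(h+1)$ are already present, and they are indexed by $b\in J_h\cup\{-h-1,h+2\}$. Thus
the ways of performing the step correspond one to one to the labels of $L_h$. After the openings, the
strands are numbered by $\pm[\ell]$ with $\ell=\max(h,|a|,|b|)$, and $u(j)=v(j)=-j$ for $|j|>h$.

\item {\em The effect of a step.} If $a=b$, the strands $-1$ and $a$ close into a hyper-edge. Otherwise the
strands $a$, $-1$, $b$ merge into one strand, which has the $2$-end of $a$ and the $1$-end of $b$, and
receives the number $b$. In both cases properties 1 and 2 are kept, and the remaining strands are numbered
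by $\pm[\ell]\setminus\{-1,a\}$.

The new $1$-edge completes a vertex if $a=u(-1)=1$. Otherwise it joins two paths with colors $0,1$. In both
cases the new matching of the $1$-ends is $u/a$. Likewise the new $2$-edge completes a face exactly when
$b=v(-1)$, and the $2$-ends, under their old numbers, are now matched by $v/b$. If $a\ne b$, the $2$-end of
$a$ now belongs to the strand $b$. The new pair of matchings is therefore given by (\ref{eqStep}), and the
renumbering restores property 3. By induction the shape before step $i$ is $\mu^{(i)}$, so that
$v(-1)=f_i$. This proves the assertions on dates.

\item {\em Bijectivity.} The algorithm can continue as long as $h\ge1$. When $h=0$, every flag of $K$ has its
three edges, so $K$ is the whole hypermap by connectivity. Each step adds one $1$-edge, hence there are $n-1$
steps, and we obtain a labeled Motzkin path of size $n$.

Conversely, start from one $0$-edge, and add flags and edges as the labels of a given path prescribe. This is
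possible by parts 1 and 2. Since $h_{n+1}=0$, the result is a rooted hypermap, and its exploration returns the
given path. If the path comes from a hypermap, this construction reproduces the successive graphs $K$ up to
isomorphism. The two constructions are thus inverse to each other.

\item {\em Orientability.} We claim that, as long as the labels are positive, the flags of $K$ can be given
signs so that every edge joins opposite signs, and both ends of the strand $j$ have the sign of $j$. This holds
at the start. During a step, give each new flag the sign of its strand. The flags $x$ and $y$ are negative, so
if $a,b>0$ the two added edges join opposite signs. The merged strand, if any, has positive ends and the
positive number $b$. The paths defining the new $u$ and $v$ begin and end with $0$-edges, so they have odd
length, and signs alternate along the cycles of $(u,v)$. The largest element of each cycle is therefore positive,
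and the renumbering preserves signs. This proves the claim, and a positive path gives a bipartite graph.

Consider now the first label with a negative entry. The graph $K$, together with the opened $0$-edges and the
edges through which they were reached, is connected and properly signed. The negative entry adds an edge between
two negative flags. This creates an odd cycle, and the hypermap is not orientable. \hfill$\Box$
\end{enumerate}

\subsection{Main results}

Composing Propositions \ref{propPerm} and \ref{propHyp} extends Theorem 1 of \cite{cori} from numbers to sets,
and from orientable surfaces to all surfaces.

\begin{Theorem}\label{thBij}
For $n\ge2$ there is a bijection $\Psi$ between the indecomposable admissible signed permutations of size $n$ and
the rooted hypermaps with $n-1$ darts. The hypermap $\Psi(\theta)$ is orientable if and only if $\theta\in\Sn$. The
dates of its hyper-edges form $\Cyc(\theta)$, and the dates of its vertices form $\Rec(\theta)$.
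\end{Theorem}

Let $\Fac(\theta)$ be the set of dates of the faces of $\Psi(\theta)$. We call the surface of $\Psi(\theta)$ the
{\em surface of $\theta$}. Its Euler characteristic is
\begin{equation}\label{eqEuler}
|\Cyc(\theta)|+|\Rec(\theta)|+|\Fac(\theta)|-(n-1).
\end{equation}
For the permutation of size $1$ we put $\Fac=\{1\}$. For a decomposable admissible $\theta$, the set $\Fac(\theta)$ is
the union of the sets of its components, shifted to the intervals on which they act. The sets $\Cyc$ and $\Rec$ obey
the same rule.

\begin{Theorem}\label{thMain}
Put $(X_1,X_2,X_3)=(\Cyc,\Rec,\Fac)$. The group $\St^{\,n}$ acts on the admissible signed permutations of size $n$ in
such a way that, for $g=(g_1,\ldots,g_n)$:
\begin{enumerate}
\item for all $i\in[n]$ and $k\in\{1,2,3\}$,
$$i\in X_k(\theta)\iff i\in X_{g_i(k)}(g\theta);$$
\item $g$ preserves $\Sn$, the sequence of sizes of the components, and the surface of each component of size at
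least $2$;
\item if $\theta\in\Sn$ and every $g_i$ fixes $3$, then the sets $\{i:\theta(i)<i\}$ and $\{i:\theta^{-1}(i)>i\}$ are
the same for $\theta$ and for $g\theta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We act on each component separately. A component of size $1$ is left unchanged; its element lies in all three sets. The
first element of a larger component lies in none of the sets, and the corresponding $g_i$ acts trivially. The other
$g_i$ act on the labeled Motzkin path of the component, as in Proposition \ref{propAction}.

By Propositions \ref{propPerm} and \ref{propHyp}, the type of the label at $i$ is $\{k : i\in X_k(\theta)\}$. This gives 1.
The sizes of the types are preserved, hence so is the Euler characteristic (\ref{eqEuler}). Positivity of the path is
preserved too, hence so are orientability and the absence of signs. This gives 2.

For a positive path, the definition of the labels shows that $\theta(i)<i$ if and only if $b_i\le h_i$, and that
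$\theta^{-1}(i)>i$ if and only if $a_i=h_i+1\ne b_i$. A permutation $g_i$ fixing $3$ can only exchange labels $(j,j)$ and
$(1,j)$. These have the same second entry, and neither satisfies the last condition. This gives 3.
\end{proof}

Taking every $g_i$ equal to the transposition of $1$ and $2$, we recover the symmetry of Cori, that of Foata and Han, and,
after passing to inverses, Theorem 2 of \cite{maoZeng}.

\begin{coro}\label{corTriple}
The number of $\theta\in\Sn$ with $(\Cyc,\Rec,\Fac)(\theta)=(A,B,C)$ depends only on the multiset union of $A$, $B$ and $C$.
The same holds for the number of rooted hypermaps on any given closed surface whose hyper-edges, vertices and faces have
the sets of dates $A$, $B$ and $C$.
\end{coro}

\begin{proof}
If two triples have the same multiset union, each $i$ lies in the same number of sets in both. So some $g\in\St^{\,n}$ carries
one triple to the other.
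\end{proof}

Let $e_0=1,e_1,e_2,e_3$ be the elementary symmetric polynomials in three variables.

\begin{coro}\label{corE}
Let $\mathcal F$ be $\Sn$, or the set of indecomposable admissible signed permutations of size $n$ with a given surface. Then
$$\sum_{\theta\in\mathcal F}x^{\Cyc(\theta)}y^{\Rec(\theta)}z^{\Fac(\theta)}
 \ =\ \sum_{\theta}\ \prod_{i=1}^ne_{\nu_i(\theta)}(x_i,y_i,z_i).$$
The second sum is over the $\theta\in\mathcal F$ with $\Fac(\theta)\subseteq\Rec(\theta)\subseteq\Cyc(\theta)$, and
$\nu_i(\theta)$ is the number of these sets which contain $i$.
\end{coro}

\begin{proof}
An orbit is obtained by letting each label range independently over its class, and in a class each subset of $\{1,2,3\}$ of the
relevant size is the type of exactly one label. So an orbit contributes one such product, and it contains exactly one element
whose three sets are nested in this order.
\end{proof}

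In particular, on each surface the polynomial counting rooted hypermaps with a given number of darts by hyper-edges, vertices and
faces has nonnegative integer coefficients in $e_1,e_2,e_3$ (compare the equations of \cite{chapuyDolega}). With three darts it is
$e_3(e_1^2+e_2)$ for the sphere, $3e_1e_3$ for the projective plane, $e_3$ for the torus and $3e_3$ for the Klein bottle. With four
darts it is $e_3(e_1^3+3e_1e_2+2e_3)$ for the sphere and $5e_1e_3$ for the torus.

\subsection{Example}

The permutation $\theta=4,5,3,1,2$ has labels $(2,3),(3,3),(1,1),(1,1)$ and shapes $(1),(2),(2),(1)$. Hence
$(f_2,f_3,f_4,f_5)=(1,2,2,1)$, and
$$\Cyc(\theta)=\{3,4,5\},\qquad\Rec(\theta)=\{4,5\},\qquad\Fac(\theta)=\{5\}.$$
By (\ref{eqEuler}) its surface is the sphere. In its orbit the label at $3$ ranges over $(3,3),(1,3),(3,2)$, and the label at $4$
over $(1,1),(2,2),(1,2)$. This gives nine permutations:
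$$
\begin{array}{|c|c|c|c|}
\hline
 & 4\in\Cyc\cap\Rec & 4\in\Cyc\cap\Fac & 4\in\Rec\cap\Fac\\
\hline
3\in\Cyc & 45312 & 54321 & 45321\\
3\in\Rec & 34521 & 35412 & 34512\\
3\in\Fac & 45213 & 54231 & 45231\\
\hline
\end{array}
$$

\section{Other parameters}

\subsection{An elementary third set}

The set $\Fac$ is computed through the sequence of shapes, and we have no closed description of it. If one gives up the genus, there
is a third set which can be read directly on the permutation. Recall that $\Cyc$ and $\Rec$ are defined by two of the three possible
equalities among $i$, $c_i$ and $r_i$. The last one defines
$$\Ret(\theta)=\{i : \theta(i)\le i\ \mbox{ and }\ c_i=r_i\}.$$

\begin{Theorem}\label{thRet}
There is an action of $\St^{\,n}$ on $\Sn$ which has property 1 of Theorem \ref{thMain} for the triple $(\Cyc,\Rec,\Ret)$. Moreover,
$$\sum_{n\ge0}t^n\sum_{\theta\in\Sn}x^{|\Cyc(\theta)|}y^{|\Rec(\theta)|}z^{|\Ret(\theta)|}
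=\cfrac{1}{1-\gamma_0t-\cfrac{\lambda_1t^2}{1-\gamma_1t-\cfrac{\lambda_2t^2}{1-\cdots}}}$$
where $\gamma_0=xyz$ and, for $h\ge1$,
$$\gamma_h=x+y+z+2h-2,\qquad\lambda_h=xyz+(h-1)(x+y+z+h-2).$$
\end{Theorem}

\begin{proof}
Let $\theta$ be indecomposable of size at least $2$. Then $1\notin\Ret(\theta)$. For $i\ge2$ we have $r_i=\theta(k_1)$, in the notation of
Proposition \ref{propPerm}. If $\theta(i)=i$, then $c_i\ne r_i$. If $\theta(i)<i$, then $c_i=\theta(k_{b_i})$. Hence
$i\in\Ret(\theta)$ if and only if $b_i=1$.

We now use the classes of Section 2.3 with $f=1$ at every step. Labels of the same class lead to the same height, so we obtain an action on
positive paths. It extends to $\Sn$ component by component, as in Theorem \ref{thMain}.

At height $h\ge1$ there is one positive label for a rise, and its type is empty. There are $2h+1$ positive labels for a level step; three
form a class and the others have empty type. There are $h^2$ for a fall; one has full type, $3(h-1)$ form $h-1$ classes of the first kind,
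and the remaining $(h-1)(h-2)$ have empty type. Represent a component of size $1$ by a level step at height $0$, and the first element of any
other component by a rise from height $0$. The formula is then the usual expansion of the generating function of weighted Motzkin paths
\cite{flajolet}.
\end{proof}

\subsection{Limits of the symmetry}

\begin{propo}\label{propMax}
Let $n\ge3$, and let $X_1,\ldots,X_r$ be set-valued parameters on $\Sn$ such that each pair $(X_k,X_l)$ with $k\ne l$ is distributed as
$(\Cyc,\Rec)$. Then $r\le3$.
\end{propo}

\begin{proof}
Each of the conditions $\Cyc(\theta)\cap[n-2]=[n-3]$ and $\Rec(\theta)\cap[n-2]=[n-3]$ says that $\theta$ fixes $1,\ldots,n-3$ and does not fix
$n-2$. There are four such permutations, ending with the patterns $213$, $231$, $312$ and $321$. The integer $n-1$ is in $\Cyc$ for $213$ and
$321$, and in $\Rec$ for $213$ and $231$.

It follows that $E=\{\theta : X_k(\theta)\cap[n-2]=[n-3]\}$ does not depend on $k$ and has four elements. The sets
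$E_k=\{\theta\in E : n-1\in X_k(\theta)\}$ have two elements each, and any two of them share exactly one. The six two-element subsets of $E$ form
three complementary pairs, and each pair contains at most one of the $E_k$.
\end{proof}

We end with three other strengthenings which one might hope for, and which are false.

\begin{itemize}
\item {\em Right-to-left minima cannot be the third set}, although their positions are distributed with $\Cyc$, and with $\Rec$, as
$(\Cyc,\Rec)$ is \cite{foataHan}. In ${\mathcal S}_5$ these positions are $\{4,5\}$ exactly when $\theta(4)=1$. Two such permutations, $43215$
and $45312$, have $\Cyc=\{3,4,5\}$ and $\Rec=\{4,5\}$. Only one, $34215$, has these two sets exchanged.

\item {\em The invariants of Theorems \ref{thDyck} and \ref{thMain} cannot be combined.} The permutation $3421$ has $\Cyc=\{4\}$, $\Rec=\{3,4\}$
and $\sor=5$. The only permutation with these sets exchanged, and with the same two sets in property 3 of Theorem \ref{thMain}, is $4321$. It has
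$\sor=4$.

\item {\em Minima and lengths of cycles cannot be exchanged together.} By \cite{foataHan} the minima of the cycles can be exchanged with the
positions of the left-to-right maxima, and by Corollary \ref{corLen} the set $\Len$ can be exchanged with their values. A bijection doing both would
send $3412$ to a permutation which has cycles on $\{1,3,4\}$ and $\{2\}$ and which begins with $2,4$. No such permutation exists.
\end{itemize}

\end{document}
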